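# The structure of all Kari–Culik tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe every tiling by the 13 Kari–Culik tiles. A tiling is an integer height function on a rigid 3-adic hierarchy of vertical rods, and the same objects describe the tilings by Kari's 14 tiles. We prove that every patch of every tiling is obtained from any Sturmian tiling by finitely many flips. Hence the whole shift is topologically transitive and its language is decidable. The discrepancy of the horizontal lines has growth exponent exactly $1-1/\mu$, where $\mu$ is the irrationality exponent of $\log_2 3$, and a whole interval of vertical slopes occurs. Finally, forbidding finitely many patches can leave a nonempty subshift of zero entropy, and can simulate any $\mathbb Z^2$ shift of finite type.

## 1. Introduction

### The tiles

Write $a,b,s,s'$ for the bottom, top, left and right labels of a Wang tile. The 13 Kari–Culik tiles [Cu], oriented as in [DGG, Si], form two families with disjoint side colours.

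* Six *division tiles*: $a\in\{1,2\}$, $b\in\{0,1\}$, $s,s'\in\{0,1,2\}$ and $a+s=3b+s'$.
* Seven *doubling tiles*: $(a,b)\in\{(0,0'),(0,1),(0',1),(1,1),(1,2)\}$, $s,s'\in\{0,1\}$ and $b+s=2a+s'$. The label $0'$ has value $0$.

Let $\Omega$ be the shift of finite type (SFT) formed by their tilings. Kari's 14 tiles [Ka] are the four doubling tiles without $0'$, together with a family of ten tiles with $a\in\{1,2\}$, $b\in\{0,1,2\}$, $s,s'\in\{-1,0,1,2\}$ and $2a+s=3b+s'$. Call their shift $\Omega_{14}$.

A *line* of a tiling is the sequence of labels between two rows. A tiling is *Sturmian* if each line lies in the closure of the set of rotation sequences. Let $KC\subset\Omega$ be the set of Sturmian tilings. We write $h$ for topological entropy.

### Previous work

Kari and Culik proved aperiodicity by an arithmetic argument and constructed Sturmian tilings. Siefken [Si] parametrized $KC$ by a skew product and proved that **$KC$ is minimal**, a theorem we use. He pointed out that no hierarchical explanation of the aperiodicity was known.

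Much less was known about $\Omega$ itself. Durand, Gamard and Grandjean [DGG] proved that every line has an average and that $h(\Omega)>0$. Thus $\Omega$ is not self-similar and is much larger than the zero-entropy system $KC$. They also showed that the entropy stays positive under certain further restrictions. A general theorem of Desai [De] gives sub-SFTs of arbitrarily small entropy, but not of entropy zero. Jeandel and Rao [JR] showed that none of the 13 tiles can be removed.

Recent work [La, KLM] gives arithmetic descriptions of other, self-similar, tile sets, and [La] describes the Kari–Culik sets as outliers. I know of no earlier description of their non-Sturmian tilings or of their language.

### Results

A **skeleton** is a sequence $(m_j,r_j,r'_j)_{j\in\mathbb Z}$, with $m_j\in\{2,4\}$ and $r_j,r_j'\in\mathbb Z$, for which there are numbers
$$\beta_j\in[\tfrac12,1],\qquad \beta_{j+1}=3\beta_j/m_j .$$
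Its **rods** are the classes of pairs $(j,k)\in\mathbb Z^2$ under the identifications
$$(j,\,3k+r_j)\sim(j+1,\,m_jk+r'_j).\tag{1}$$
We call $j$ the *level* and $k$ the *index*. A rod meets an interval of levels, each once. A **placement** is an integer function $x$ on the rods such that, for all $j,k$,
$$x(j,k+1)\le x(j,k)+1,\qquad x(j,k-2)\le x(j,k)-1.\tag{2}$$
Picture the rod $v$ as a vertical segment standing in column $x(v)$.

The **ideal position** $p$ is the real function on rods with $p(j,k+1)-p(j,k)=\beta_j$. It exists because $3\beta_j=m_j\beta_{j+1}$, and it is unique up to a constant.

**Theorem A (structure).** *The tilings in $\Omega$, up to vertical translation, correspond bijectively to the pairs (skeleton, placement), up to renumbering of levels and indices. The rods that meet both level $j$ and level $j+L$ occupy exactly one residue class of indices modulo $3^L$ at level $j$. The same pairs parametrize $\Omega_{14}$, and $h(\Omega_{14})\log3=h(\Omega)\log6$.*

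This gives a hierarchical proof of aperiodicity. A horizontal period would shift the indices at level $0$ by a nonzero multiple of every $3^L$, and a tile set with a periodic tiling has a horizontally periodic one. The hierarchy lives in the indices and is not a substitution, so there is no conflict with [DGG].

A **flip** moves one finite rod by one column while preserving (2). It changes finitely many tiles. Our main theorem says that Siefken's subsystem generates all of $\Omega$.

**Theorem B (flips and extension).**

1. *Let $\omega$ be any Sturmian tiling. Every finite patch of every tiling in $\Omega$ occurs in a tiling obtained from $\omega$ by finitely many flips.*
2. *There is a constant $C$ such that, for $n\ge3$, a patch on $[-n,n]^2$ extends to the plane as soon as it extends to the horizontal strip of half-height $n(\log n)^C$.*

*Consequently $\Omega$ is topologically transitive, has an invariant measure of full support, and has a decidable language.*

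Put $\theta=\log_23$, let $\|\cdot\|$ be the distance to $\mathbb Z$, and let
$$\mu=1+\limsup_{q\to\infty}\frac{\log(1/\|q\theta\|)}{\log q}$$
be the irrationality exponent of $\theta$. Rhin [Rh] proved that $|u_1\log 2+u_2\log3|\ge\max(|u_1|,|u_2|)^{-7.616}$ for integers $u_1,u_2$ when this maximum is large. Hence $2\le\mu\le8.616$.

Let $\Delta(n)$ be the supremum of $|a_{i+1}+\dots+a_{i+\ell}-\ell\alpha|$ over all lines $(a_i)$ of all tilings in $\Omega$, all $i$, and all $\ell\le n$. Here $\alpha$ is the average of the line. For Sturmian lines this quantity is at most $1$.

**Theorem C (large-scale geometry).**

1. $\displaystyle\limsup_{n\to\infty}\frac{\log\Delta(n)}{\log n}=1-\frac1\mu\in[0.5,\,0.884].$
2. *There is $\sigma_0>0$ such that for every $\sigma\in[-\sigma_0,\sigma_0]$ some tiling satisfies*
$$x(j,k)-p(j,k)=\sigma j+o(|j|+|p(j,k)|).$$

For a subshift $Z\subset A^{\mathbb Z^2}$, let $Z^{[N]}$ consist of the configurations that carry a point of $Z$ on a coset of $N\mathbb Z^2$ and blanks elsewhere. Its entropy is $h(Z)/N^2$.

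**Theorem D (subsystems of finite type).**

1. *Every SFT containing $KC$ has positive entropy.*
2. *For every finite alphabet $A$ there are an integer $N$, an SFT $X\subset\Omega$ and a factor map $\pi:X\to(A^{\mathbb Z^2})^{[N]}$ such that $h(\pi^{-1}Z^{[N]})=h(Z)/N^2$ for every nonempty subshift $Z\subset A^{\mathbb Z^2}$.*

*In particular, $\Omega$ contains a nonempty SFT of zero entropy and continuum many minimal subsystems. It is undecidable whether some tiling in $\Omega$ avoids a given finite set of patches.*

The height-function tools in Section 3 follow Thurston [Th] and Propp [Pr]. For Sturmian tilings, the rods are implicit in the solenoid coordinate of [Si] and in the "obstacles" of [DGG].

The usual height-function arguments need a uniform amount of slack in the constraints, and here there is none. Rods are arbitrarily long, and levels with $\beta_j$ near $1/2$ or $1$ are almost frozen. Section 4 overcomes this by combining the 3-adic spacing of long rods with the Diophantine spacing of almost frozen levels.

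## 2. Proof of Theorem A

**Rows.** Sum the tile equations over a long interval. Up to $o(1)$, a division row divides the average by $3$ and a doubling row doubles it. The top of a division row therefore has averages between $1/3$ and $2/3$, up to $o(1)$. It contains a $0$, so the next row is a doubling row.

If two doubling rows are stacked, the middle line uses only $0',1$, so the top line uses only $1,2$. If three are stacked, the line under the third is constantly $1$. The top line then has average $2$, so four cannot be stacked. The bottom line has average $1/4$, so no division row can lie below it. Thus no row at all can lie below three stacked doubling rows.

Call the bottom line of a division row *dense*, and number the dense lines by $j\in\mathbb Z$. Between dense lines $j$ and $j+1$ there is one division row followed by one or two doubling rows. Put $m_j=2$ or $4$ accordingly.

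Take intervals of growing length on which the averages of dense line $0$ converge. The averages of dense line $j$ on these intervals converge to some $\alpha_j\in[1,2]$, and $\beta_j=1/\alpha_j$ satisfies $\beta_{j+1}=3\beta_j/m_j$. Put
$$\xi_j=\log_2\beta_j\in[-1,0],\qquad\text{so that}\qquad \xi_j\equiv\xi_0+j\theta\pmod 1 .$$
As $\theta$ is irrational, $\sup_j\beta_j=1$. So $(m_j)$ determines $(\beta_j)$, and every line has an average, as in [DGG].

**Particles.** On a line $(a_n)$, put $a_n$ particles in column $n$ and number them by $\mathbb Z$ from left to right. Let $x(k)$ be the column of particle $k$, and let $H(n)=\max\{k:x(k)\le n\}$. Then $a_n=H(n)-H(n-1)$.

For a row, use $x,H$ for the bottom line and $x',H'$ for the top line, and let $s_n$ be the right label in column $n$. The tile equations say that, for a constant $r$ or $r'$,
$$H(n)=3H'(n)+s_n+r\ \ \text{(division)},\qquad H'(n)=2H(n)+s_n+r'\ \ \text{(doubling)}.\tag{3}$$
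These are Euclidean divisions with remainder $s_n$. They are equivalent to $x'(k)=x(3k+r)$ and to $x(k)=x'(2k+r')$ respectively. Composing them between consecutive dense lines shows that $x$ is constant on the classes (1).

A line has letters in $\{1,2\}$ exactly when its gaps $x(k+1)-x(k)$ lie in $\{0,1\}$ and no two consecutive gaps vanish. This is equivalent to (2). Indeed, (2) says that each gap is at most $1$ and that two consecutive gaps sum to at least $1$. So every tiling gives a skeleton and a placement.

Conversely, take a skeleton and a placement. Between levels $j$ and $j+1$ insert the line with particles $x(j,3k+r_j)$. If $m_j=4$, insert above it the line with particles $x(j+1,2k+r'_j)$, and write its zeros as $0'$. By (2) these sequences are strictly increasing, so the inserted letters have value $0$ or $1$. Define the side labels by (3). Every resulting tile is on the list, and the two constructions are mutually inverse.

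By (3), the side labels next to a particle tell whether it continues upward or downward. So **rods can be traced locally in the tiling**.

**The hierarchy.** Use induction on $L$. Suppose the indices at level $j+1$ whose rods reach level $j+L$ form one class modulo $3^{L-1}$. Since $m_j$ is prime to $3$, so do the $k$ for which $m_jk+r'_j$ lies in that class. The corresponding indices $3k+r_j$ form one class modulo $3^L$. In particular,
$$|p(v)-p(w)|\ge3^L/2\quad\text{if the rods } v\ne w \text{ both meet levels $j$ and $j+L$.}\tag{4}$$

**Kari's tiles.** The top line of any row has averages at least $2/3-o(1)$. Two stacked doubling rows would have a middle line of ones and a bottom line of average $1/2$, so they do not occur. Call the bottom lines of the other rows dense. Put $m_j=2$ or $4$ according as consecutive dense lines are one or two rows apart.

In a row of the ten-tile family we can number the particles so that $2H(n)-3H'(n)=s_n$. The condition $s_n\in\{-1,0,1,2\}$ then says that
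$$(H(n),H'(n))\in\{(0,0),(1,0),(1,1),(2,1)\}+\mathbb Z(3,2).$$
Equivalently,
$$x(3k)=x'(2k),\qquad x(3k+1)\le x'(2k+1)\le x(3k+2).$$
So a tiling again gives a skeleton and a placement.

For the converse we check that the last two inequalities are automatic. Here $x'$ is the next dense line if $m_j=2$, and consists of every second particle of that line if $m_j=4$. Suppose $x'(2k+1)<x(3k+1)$. Then $x'(2k+1)=x'(2k)$ and $x(3k+1)=x(3k)+1$. The first equality forces $m_j=2$, and hence $x'(2k+2)\le x(3k)+1$. The second forces $x(3k+3)\ge x(3k)+2$, a contradiction. The other inequality is symmetric.

In both systems, the tiles in column $n$ between dense lines $j$ and $j+1$ encode exactly the same data: $m_j$, the two dense letters, and the residues $(H_j(n)-r_j)\bmod3$ and $(H_{j+1}(n)-r'_j)\bmod m_j$. So the two systems have equally many patches of a given width between dense lines $0$ and $J$. These patches have height $\sum_{0\le j<J}\log_2m_j=\theta J+O(1)$ in $\Omega_{14}$, and height $(1+\theta)J+O(1)$ in $\Omega$. The entropy formula follows. ∎

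## 3. Placements and paths

The function $\lfloor p\rfloor$ is a placement. Its tiling is Sturmian, because the particles of each line sit at the integer parts of an arithmetic progression.

Make the rods into a directed graph, with two edges *at level $j$* leaving each pair $(j,k)$:

| edge | weight | cost |
|---|---|---|
| $(j,k)\to(j,k+1)$ | $1$ | $1-\beta_j$ |
| $(j,k)\to(j,k-2)$ | $-1$ | $2\beta_j-1$ |

The graph is strongly connected. The cost of an edge is its weight minus the increment of $p$ along it, and it lies in $[0,1]$. Let $d(v,w)$ be the least cost, and $D(v,w)$ the least weight, of a path from $v$ to $w$. The minima are attained because weights are integers, and
$$D(v,w)=d(v,w)+p(w)-p(v).$$

**Lemma 1.**

(a) *An integer function $x$ is a placement if and only if $x(w)-x(v)\le D(v,w)$ for all $v,w$. The functions $D(v,\cdot)$ and $-D(\cdot,v)$ are placements. So are the maximum and the minimum of two placements.*

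(b) *Suppose $\beta_0$ is irrational and all rods are finite. If the placements $x\ge x'$ differ on finitely many rods, then leftward flips lead from $x$ to $x'$.*

(c) *In any placement, two pairs whose levels and columns differ by at most $n$ are joined by a path of $O(n+1)$ edges, all at levels between theirs.*

*Proof.* (a) Condition (2) says that along each edge $x$ increases by at most the weight. The claims follow from this and the triangle inequality for $D$.

(b) Among the rods where $x>x'$, choose $v$ maximizing $x-p$. If $v$ cannot move left, some edge $v\to w$ has $x(w)=x(v)+\text{weight}$. Then $x'(w)\le x'(v)+\text{weight}<x(w)$. Also $(x-p)(w)-(x-p)(v)$ equals the cost of the edge, which is positive. This contradicts the choice of $v$. Flip $v$ and repeat.

(c) At most three steps to the right lead to a rod meeting the next level in the desired direction. We thus reach the target level within $O(n+1)$ columns of the target, hence within $O(n+1)$ indices of it. A step to the left takes two edges. ∎

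## 4. Cheap paths cannot go far

Fix $\tau>\mu-1$, so that $\|q\theta\|\ge cq^{-\tau}$ for all $q\ge1$. Positive constants $c,C$ may depend on $\tau$ and may change from line to line.

Let $\varepsilon_j=\min(1-\beta_j,\,2\beta_j-1)$. Elementary bounds on $2^\xi$ give $\varepsilon_j\ge\|\xi_j\|/2$. Define
$$\eta(\xi)=\tfrac12\inf_{j\in\mathbb Z}(1+|j|)^2\,\|\xi+j\theta\|\ \le\ \tfrac14 .$$
Since $\sum_{j\in\mathbb Z}(1+|j|)^{-2}<2.3$, we have
$$\varepsilon_j\ge\frac{\eta(\xi_0)}{(1+|j|)^2},\qquad \operatorname{Leb}\{\xi\in\mathbb R/\mathbb Z:\eta(\xi)<t\}\le10t.\tag{5}$$
Every $\xi\in\mathbb R/\mathbb Z$ occurs as $\xi_0$, and any finite stretch of $(m_j,\beta_j)$ extends to all $j$. Indeed, multiplication by $3/2$ maps $[\frac12,\frac23]$ onto $[\frac34,1]$, and multiplication by $3/4$ maps $[\frac23,1]$ onto $[\frac12,\frac34]$.

A path *uses* level $j$ if it has an edge at that level. Its *reach* is the largest $|j|$ among the levels it uses. By (5), a path of cost at most $K$ and reach $T$ has at most
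$$K(1+T)^2/\eta(\xi_0)\tag{6}$$
edges. Each edge changes $p$ by at most $2$.

The *level sequence* of a path lists a chosen level of its first rod, then the levels of its edges, then a chosen level of its last rod. Each pair of consecutive entries belongs to one rod of the path, which meets all the levels between them.

**Lemma 2.** *Let a path have cost at most $K$. Suppose that, within an interval of $J$ levels, any $L+1$ consecutive levels include a used one. Then $J\le C(K+1)(L+1)^{\tau+1}$.*

*Proof.* Each block of $2L+2$ levels contains two used levels $i\ne j$. Together they cost at least
$$\varepsilon_i+\varepsilon_j\ge\tfrac12\|(i-j)\theta\|\ge c(L+1)^{-\tau}.$$
There are $\lfloor J/(2L+2)\rfloor$ disjoint blocks. ∎

**Lemma 3 (confinement).** *Suppose $\eta=\eta(\xi_0)>0$. Let $v,w$ each meet a level in $[-n,n]$, and let $K\ge\max(1,d(v,w))$. The reach $T$ of a cheapest path from $v$ to $w$ satisfies*
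$$T\le n+CK\log^{\tau+1}\!\big(K(1+T)/\eta\big).$$

*Proof.* All costs are positive, so the path repeats no rod. Assume that $T>n$ and that level $T$ is used; the case of level $-T$ is the same. Let $L$ be least with $3^L>4K(1+T)^2/\eta$. By (6), the ideal positions of any two rods of the path differ by less than $3^L/2$.

Suppose an interval $[i,i+L]\subset(n,T)$ contains no used level. The level sequence jumps over it on the way up and again on the way down. So two distinct rods of the path meet both levels $i$ and $i+L$, contradicting (4). Now apply Lemma 2 with $J=T-n-1$. ∎

**Lemma 4.** *Let $(m_j,\beta_j)_{j\in\mathbb Z}$ be given with $\eta(\xi_0)>0$, and let $r_j,r'_j$ be given for $-R\le j<R$. The remaining $r_j,r_j'$ can be chosen so that all rods are finite and, for all $v$ and $K$, only finitely many $w$ satisfy $\min(d(v,w),d(w,v))\le K$.*

*Proof.* Make independent random choices. For $j\ge R$, take $r'_j=0$ and $r_j$ uniform in $\{0,1,2\}$. For $j<-R$, take $r_j=0$ and $r'_j$ uniform in $\{0,\dots,m_j-1\}$. Normalize $p(0,0)=0$.

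Let $|i|\ge R$ and condition on the choices between levels $0$ and $i$. They determine $p$ at level $i$. The rod of a given pair $(i,k)$ then extends $L$ more levels away from $0$ with probability at most $2^{-L}$. So almost surely all rods are finite.

Put $L_T=\lceil7\log_2T\rceil$. Consider the event that some pair $(i,k)$ with $T/2\le|i|\le T$ and $|p(i,k)|\le T^3$ has a rod extending $L_T$ more levels away from $0$. It has probability $O(T^{-3})$. By Borel–Cantelli we may fix an outcome in which all rods are finite and this event fails for all large $T$.

Take a path of cost at most $K$ that starts or ends at $v$, and suppose its reach $T$ is large in terms of $v$ and $K$. Say it uses level $T$. By (6), all its rods have $|p|\le T^3$. So its level sequence cannot jump over $L_T+1$ consecutive levels in $[T/2,T]$. Lemma 2 gives $T\le C(K+1)\log^{\tau+1}T$, which is false for large $T$.

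Thus such paths have bounded reach, and by (6) a bounded number of edges. The graph is locally finite because the rods are finite. ∎

## 5. Proof of Theorem B

Let $n$ be large and put $R=\lceil n(\log n)^{\tau+2}\rceil$. Let $P$ be a patch on $[-n,n]^2$ that extends to the strip of half-height $3R+10$. We show that $P$ occurs in a tiling obtained from some Sturmian tiling by finitely many flips.

**Step 1: read the strip.** Apply the construction of Section 2 to the strip, with level $0$ a dense line nearest to the origin. It gives a partial skeleton, numbers $\beta_j\in[\frac12,1]$, and a function $x$ satisfying (2), all for $|j|\le R$.

Let $U$ be the finite set of rods containing a pair $(j,k)$ with $|j|\le n$ and $|x(j,k)|\le n+1$. The values of $x$ on $U$ determine $H_j(i)$ for $|j|\le n$ and $-n-1\le i\le n$. So, in any extension of the partial skeleton, a placement equal to $x$ on $U$ produces $P$.

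**Step 2: choose a good extension.** The numbers $t$ such that $2^t\beta_j\in[\frac12,1]$ for all $|j|\le R$ form an interval of length $1-(\max\xi_j-\min\xi_j)$. This length is nonnegative and is congruent modulo $1$ to $q\theta$ for some $0<|q|\le2R$. It is therefore at least $cR^{-\tau}$.

By (5) we can choose $t$ in this interval so that $2^t\beta_0$ is irrational and $\eta(\xi_0+t)\ge cR^{-\tau}$, with a smaller $c$. Replace each $\beta_j$ by $2^t\beta_j$. This changes neither the partial skeleton nor the inequalities (2). Extend $(m_j,\beta_j)$ to all $j$, and complete the skeleton by Lemma 4.

**Step 3: the values on $U$ remain consistent.** Let $v,w\in U$. Lemma 1(c), applied inside the strip, gives $d(v,w)\le Cn$. If a cheapest path from $v$ to $w$ had reach $T>R$, Lemma 3 would give $T\le Cn\log^{\tau+1}T$. For large $n$ this contradicts $T>n(\log n)^{\tau+2}$.

So the path stays within the levels where $x$ is defined and satisfies (2). Summing along it gives
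$$x(w)-x(v)\le D(v,w)\qquad(v,w\in U).\tag{7}$$

**Step 4: glue to a Sturmian tiling.** Put
$$x^+(w)=\min_{v\in U}\big(x(v)+D(v,w)\big),\qquad x^-(w)=\max_{v\in U}\big(x(v)-D(w,v)\big).$$
These are placements by Lemma 1(a), and they equal $x$ on $U$ by (7). The same is then true of
$$\tilde x=\max\big(x^-,\ \min(\lfloor p\rfloor,x^+)\big).$$
By Lemma 4, $x^+-p\to+\infty$ and $x^--p\to-\infty$ outside finite sets of rods. Hence $\tilde x=\lfloor p\rfloor$ on all but finitely many rods. By Lemma 1(b), both $\tilde x$ and $\lfloor p\rfloor$ are joined by flips to their minimum. This proves the claim about $P$.

**Conclusion.** Part 2 follows for large $n$. Increasing $C$ covers the finitely many other $n$, by compactness.

For part 1, enlarge the given patch so that $n$ is large. The flips above all take place well inside some finite square patch $Q$ of a Sturmian tiling. Since $KC$ is minimal [Si], $Q$ occurs with bounded gaps in $\omega$. Rods are traced locally, so the same flips can be performed in any occurrence of $Q$. This proves part 1.

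Doing this in two distant places produces any two given patches in one tiling, which gives transitivity. Doing it in a family of disjoint occurrences with bounded gaps makes $P$ occur with bounded gaps. So some invariant measure charges $P$, and a countable convex combination of such measures has full support.

Finally, extension to a strip of given height is a question about bi-infinite paths in a finite graph, so it is decidable. ∎

## 6. Proof of Theorem C

### The horizontal exponent

Let $E(N)$ be the supremum of $d\big((j,k),(j,k')\big)$ over all skeletons, all $j$, and all $|k-k'|\le N$. On a dense line put $k=H(i)$ and $k'=H(i+\ell)$. Then $x(k)=i$, $x(k')=i+\ell$ and $\ell\le k'-k\le2\ell$. Moreover,
$$a_{i+1}+\dots+a_{i+\ell}-\ell\alpha=-\alpha\big[(x-p)(k')-(x-p)(k)\big].$$
By Lemma 1(a), $(x-p)(w)-(x-p)(v)\le d(v,w)$, with equality for $x=D(v,\cdot)$. By (3), the partial sums on a non-dense line are $1/3$ or $2/3$ of those on the dense line below it, up to $O(1)$. Hence
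$$E(n)-2\le\Delta(n)\le C\,(E(2n)+1),$$
and it suffices to find the exponent of $E$.

**Upper bound.** Let $R=\lceil N^{\tau/(\tau+1)}\rceil$. Dirichlet's theorem gives a reduced fraction $a/q$ with $q\le R$ and $|q\theta-a|\le1/R$. Then $q\ge cR^{1/\tau}$. For $0\le j<q$ the point $j\theta$ is within $1/q$ of $ja/q$, so these points meet every arc of length $4/q$. Hence, for each of the two kinds of edge, there is a level $j\in[0,R]$ at which that kind costs $O(R^{-1/\tau})$.

Let $v,w$ be at level $0$, at index distance at most $N$. Choose $j$ as above for the kind of edge that points from $v$ towards $w$. Each of $v,w$ is joined to a rod at level $j$, in both directions, by $O(R)$ edges, which change $p$ by $O(R)$. The two rods at level $j$ are joined by $O(N+R)$ cheap edges and $O(R)$ others. Thus
$$E(N)\le C(R+NR^{-1/\tau})\le CN^{\tau/(\tau+1)}.\tag{8}$$
Letting $\tau\downarrow\mu-1$ gives the upper bound.

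**Lower bound.** Take convergents $a/q$ of $\theta$ with $|q\theta-a|=q^{1-\mu+o(1)}$. Put
$$R=\Big\lfloor\frac1{10\,|q\theta-a|}\Big\rfloor,\qquad N=qR .$$
Then $q=O(R)$ and $R=N^{1-1/\mu+o(1)}$. By (5) there is a skeleton with $\xi_0\in[0.4/q,\,0.6/q]$ modulo $1$ and $\eta(\xi_0)\ge1/(100q)$. For $|j|\le R$, the point $j\theta$ is within $0.1/q$ of $q^{-1}\mathbb Z$. So $\varepsilon_j\ge0.15/q$ for these $j$.

Take a cheapest path from $(0,0)$ to $(0,N)$. Let $K\le N$ be its cost and $T$ its reach. The path raises $p$ by at least $N/2$, so it has at least $N/2$ edges. If $T\le R$, this gives $K\ge cR$. If $T>R$, Lemma 3 gives $T\le C(K+1)\log^{\tau+1}T$. In both cases $E(N)\ge K\ge R^{1-o(1)}$. This proves part 1.

### Vertical slopes

**Claim.** *There is $\delta>0$ such that, for every large $R$, some skeleton has $d((0,0),w)>\delta R$ for all rods $w$ meeting level $R$.*

By (5), $\log^2(1/\eta)$ is integrable. By Birkhoff's theorem we can fix $\xi_0$ such that
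$$\sum_{0\le j<R}\log^2\big(1/\eta(\xi_j)\big)\le CR\qquad\text{for all }R.$$
Take $r'_j=0$, and take the $r_j$ independent and uniform in $\{0,1,2\}$. Let $0<\delta<1$. Suppose that a cheapest path from $v_{-1}=(0,0)$ to some rod meeting level $R$ costs at most $\delta R$.

Let its level sequence run from $0$ to $R$. For $0\le j<R$, let $v_j$ be the rod on which this sequence first exceeds $j$. Then $v_j$ meets levels $j$ and $j+1$. Let $e_j$ be the index of $v_j$ minus the index of $v_{j-1}$ at level $j$. Let $K_j$ be the cost of the subpath from $v_{j-1}$ to $v_j$, so that $\sum K_j\le\delta R$.

If $j\ge1$ and $e_j\ne0$, then level $j$ is used. At most $\sqrt\delta R$ used levels have $\varepsilon_j\ge\sqrt\delta$. By equidistribution, at most $5\sqrt\delta R$ levels in $[0,R)$ have $\varepsilon_j<\sqrt\delta$ when $R$ is large. So at most $7\sqrt\delta R$ of the $e_j$ are nonzero.

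Apply Lemma 3, centred at level $j$, to the subpath from $v_{j-1}$ to $v_j$. Its reach is at most $C\big((K_j+1)/\eta(\xi_j)\big)^2$. With (6) this gives
$$\log(1+|e_j|)\le C\log\big((K_j+1)/\eta(\xi_j)\big).$$
Hence $\sum\log^2(1+|e_j|)\le CR$. By Cauchy–Schwarz,
$$\sum_{0\le j<R}\log(1+|e_j|)\le C\delta^{1/4}R.$$

Since $\sum_{e\in\mathbb Z}(1+|e|)^{-2}<2.3$, at most $2.3^R\exp(2C\delta^{1/4}R)$ integer sequences satisfy this inequality. For a fixed sequence, the index of $v_j$ at level $j$ is determined by $r_0,\dots,r_{j-1}$, and it must be congruent to $r_j$ modulo $3$. So each sequence is feasible with probability $3^{-R}$. For small $\delta$ the union bound is less than $1$, which proves the claim.

Now, for any placement, put $u(j,n)=(x-p)(j,H_j(n))$. By (3),
$$u(j+1,n)-u(j,n)=\beta_j\big[(H_j(n)-r_j)\bmod3\big]-\beta_{j+1}\big[(H_{j+1}(n)-r'_j)\bmod m_j\big].$$
Define $F:\Omega\to\mathbb R$ to be this quantity for $n=0$ if the line at height $0$ is dense line $j$, and to be $0$ if that line is not dense. The residues are read from side labels, and line averages converge uniformly by (8). So $F$ is continuous.

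In the skeleton of the claim take $x=D((0,0),\cdot)$ and $p(0,0)=0$. For $0\le n<R$ we have $u(R,n)>\delta R$, while $u(0,n)=o(R)$ by (8). The average of $F$ over the rectangle formed by these columns between levels $0$ and $R$ is therefore at least $\delta/3-o(1)$. A limit of the empirical measures is an invariant measure with $\int F>0$.

Apply Birkhoff's theorem to the vertical shift and its inverse. Level $j$ has height $(1+\theta)j+O(1)$, so we obtain a tiling with $u(j,0)=\sigma_0j+o(|j|)$ for some $\sigma_0>0$. By (8), this tiling satisfies part 2 with $\sigma=\sigma_0$.

For $0\le t\le1$, the real function $p+t(x-p)$ satisfies (2). Its integer part is therefore a placement, and it has slope $t\sigma_0$. The reflection $(k,x,p)\mapsto(-k,-x,-p)$ gives the negative slopes. ∎

## 7. Proof of Theorem D

### Part 1

Take a skeleton with $\beta_0$ irrational and all rods finite (Lemma 4). We first check that $p$ is injective. This is clear for rods sharing a level. Otherwise, say the top level $j$ of $v$ lies below a level $j'$ of $w$. Take a rod $z$ meeting both levels. Then $p(v)-p(z)=a\beta_j$ for an integer $a$ not divisible by $3$, whereas
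$$p(w)-p(z)\in\beta_{j'}\mathbb Z\subset3\beta_j\,\mathbb Z[\tfrac12].$$
So $p(v)\ne p(w)$.

Normalize $p(v)=0$ for one rod $v$. All other values of $p$ are nonzero rational multiples of $\beta_0$, so they are not integers. As $t\downarrow0$, the placements $\lfloor p-t\rfloor$ converge to $\lfloor p\rfloor-\mathbf 1_v$. Since $KC$ is closed, it contains two distinct tilings that differ in finitely many tiles.

Given an SFT containing $KC$, take a patch of the first tiling around these tiles, with a margin larger than the range of the rules. By minimality it occurs with bounded gaps. Disjoint occurrences can be switched independently, so the entropy is positive.

### Part 2

We first find room to store bits in every tiling. We then use some of these bits to enforce a rule that freezes the rest of the tiling.

**Registers.** Call $(j,k)$ a *hub* if $k\equiv r_j\pmod 3$ and $k\equiv r'_{j-1}\pmod2$. Then $(j,k-1)$ and $(j,k+1)$ are rods that meet only level $j$. Together they form a *register*, located at the column and height of the hub. All other rods are *main rods*.

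Hubs on a level are six indices apart, so no edge joins two different registers. Once the main rods are placed, each register thus has its own finite nonempty set of admissible *states*, which we order lexicographically. A register is *free* if it has at least two states. All of this is determined locally in the tiling.

The next lemma is a form of the substitutive-pair argument of [DGG].

**Lemma 5.** *There is $M$ such that every $M\times M$ square of every tiling contains a free register.*

*Proof.* Levels with $0.55<\beta_j<0.65$ occur with uniformly bounded gaps, and they have $m_j=2$. Take such a level, numbered so that $0$ is a hub, and put $g_k=x(j,k+1)-x(j,k)$. The binary word $g$ avoids $00$. Since $m_j=2$, we also have $g_{3i}g_{3i+1}g_{3i+2}\ne111$ for all $i$.

Cut $g$ into blocks $g_{2i}g_{2i+1}\in\{01,10,11\}$. The block $11$ has frequency $2\beta_j-1\in(0.1,0.3)$, and the convergence is uniform by (8). So every sufficiently long stretch contains a nonempty run of other blocks between two blocks $11$. This run has the form $(01)^a(10)^b$.

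The last $01$ of the run can be changed to $10$. Alternatively, its first $10$ can be changed to $01$. Either change moves one particle of odd index, and that particle belongs to a register unless its index is divisible by $3$. There are three cases.

* If $a,b>0$, the two candidate indices differ by $2$, so one is not divisible by $3$.
* If $b=0$, the three gaps after the particle are $111$, so its index is not divisible by $3$.
* If $a=0$, the three gaps before the particle are $111$, with the same conclusion. ∎

Let $\Omega_0\subset\Omega$ be the SFT in which every register is in its first state.

**Lemma 6.** *For every finite alphabet $B$ and all large $N$, the system $\Omega_0\times(B^{\mathbb Z^2})^{[N]}$ embeds in $\Omega$.*

*Proof.* Let $S=\{0,\dots,M-1\}^2$, and number the elements of $B\times S$ by $1,\dots,I$. Take $N>3(I+2)M$.

For each nonblank site $g$, with symbol $b$, let $\rho$ be the lexicographically first location of a free register in $g+S$. Let $i$ be the number of $(b,\rho-g)$. Let $\rho'$ be the first location of a free register in $\rho+(iM,0)+S$. Put the registers at $\rho$ and $\rho'$ into their second states.

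This map is continuous and commutes with translations. Resetting all registers recovers the point of $\Omega_0$. The altered registers form well-separated pairs, and each pair determines $i$, hence $b$ and $g$. So the map is injective. ∎

**Freezing the main rods.** Let $v$ be a main rod meeting level $j$. Call $v$ *stuck at level $j$* if, after $x(v)$ is decreased by $1$, no choice of positions for the registers of level $j$ satisfies (2) at that level. This property is local and does not depend on the states of the registers.

We want every finite main rod to be stuck at some level. This is not a local condition, because rods are arbitrarily long. We check it with a signal sent up each rod.

A point of $\Omega_0\times(\{0,1\}^{\mathbb Z^2})^{[N]}$ cuts the plane into $N\times N$ *cells*, each carrying one bit. A rod *crosses* a cell if it stands in one of its columns and covers its full height. A crossing rod meets at least $N/3-1$ levels within the cell. By Theorem A, at most one rod crosses each cell when $N$ is large. Let $Y_N$ be the sub-SFT defined by three rules.

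* **(R1)** A cell crossed by no rod has bit $0$.
* **(R2)** Suppose $v$ crosses a cell whose top is at height $t$. Its bit is $1$ exactly when $v$ is stuck at a height in $[t-2N,t]$, or $v$ also crosses the cell below and that cell has bit $1$.
* **(R3)** Suppose a main rod $v$ has its top at height $t$. Then $v$ is stuck at a height in $[t-2N,t]$, or $v$ crosses a cell with bit $1$ whose top is in $(t-N,t]$.

Let $v$ be finite. By induction up the rod, (R2) says that a cell crossed by $v$ has bit $1$ exactly when $v$ is stuck at or below the top of that cell. Then (R3) says exactly that $v$ is stuck somewhere.

**Lemma 7.** *For large $N$, the SFT $Y_N$ is nonempty and has zero entropy.*

*Proof. Nonemptiness.* Take a skeleton with finite rods, and a rod $v_0$. Let $V_r$ be the finite set of rods within $r$ edges of $v_0$, ignoring directions. Among the finitely many placements equal to $\lfloor p\rfloor$ outside $V_r$, choose $x$ minimizing $\sum_{V_r}x$.

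Suppose a main rod $v\in V_{r-2}$ were stuck nowhere. Moving it left and adjusting the adjacent registers would give a placement $x'$ that agrees with $x$ outside $V_r$. Then $\min(x,x')$ would have a smaller sum. So every main rod in $V_{r-2}$ is stuck somewhere.

Reset all registers to their first states, choose a grid, and define the bits by (R1) and (R2). By Lemma 1(c), rule (R3) holds on a square whose side tends to infinity with $r$. Compactness gives a point of $Y_N$.

*Entropy.* Call a point *regular* if $\beta_0$ is irrational and all its rods are finite. The $\beta_j$ are distinct, so each rational number equals $\beta_j$ for at most one level. By (4), each level meets at most one rod that is infinite upward, and at most one that is infinite downward. Poincaré recurrence, applied vertically and horizontally, shows that every invariant measure is carried by the regular points.

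Let two regular points $\omega,\omega'$ agree on a frame around a square, the frame being thicker than the range of the rules. Replace the inside of the square in $\omega$ by that of $\omega'$. This gives a point $\omega''\in Y_N$.

Number the particles of $\omega$ and $\omega''$ so that the numberings agree far to the left. The constants in (3) then agree, so the two points have the same skeleton. Their counting functions $H$ coincide below the square. Going up line by line, (3) shows that they also coincide far to the right. So the placements $x,x''$ differ on finitely many rods, and in both of them every main rod is stuck somewhere.

Suppose $x>x''$ on some main rod. Lemma 1(b) gives leftward flips from $x$ to $\min(x,x'')$. The first main rod to move is stuck nowhere in $x$, since only registers moved before it. This is a contradiction, and the opposite inequality is excluded in the same way.

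So the main rods agree. They determine the registers and the bits, and hence $\omega''=\omega$. Thus, among regular points, the frame determines the square. Regular points therefore show only $e^{O(n)}$ patches of size $n\times n$, and every invariant measure has zero entropy. The variational principle gives $h(Y_N)=0$. ∎

**End of the proof.** Take $B=\{0,1\}\times A$, and take $N$ large enough for Lemmas 6 and 7. Inside $\Omega_0\times(B^{\mathbb Z^2})^{[N]}$, require the tiling and the bit layer to form a point of $Y_N$. This defines an SFT. Let $X\subset\Omega$ be its image under the embedding of Lemma 6. Then $X$ is an SFT, because finite type is a conjugacy invariant.

Let $\pi$ read the $A$-layer. For a nonempty subshift $Z$, the system $\pi^{-1}Z^{[N]}$ factors onto $Z^{[N]}$ and embeds in $Y_N\times Z^{[N]}$. By Lemma 7 its entropy is $h(Z)/N^2$. This proves part 2.

Finally, fix $A=\{0,1\}$. If $Z$ is an SFT then so is $\pi^{-1}Z^{[N]}$, and its forbidden patches can be computed from those of $Z$. Taking $Z$ to be a single point gives a nonempty sub-SFT of zero entropy. Pairwise disjoint subshifts $Z$ give pairwise disjoint subsystems, hence continuum many minimal ones. Emptiness of binary $\mathbb Z^2$ SFTs is undecidable, by Berger's theorem [Be] and the usual binary recoding. This gives the last assertion. ∎

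The exact value of $h(\Omega)$, and whether the measure of maximal entropy is unique, are not settled here.
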